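\documentclass[12pt]{amsart}
\usepackage{a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator\val{val}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{abstract}
We give a short elementary proof of Steiner's characterization of the bounded remainder sets $[0,y)$ of abstract van der Corput sequences, and of the low discrepancy of these sequences.
The main step consists in rounding a real number to the nearest integer; neither spectral theory nor the periodicity of expansions is needed.
The proof also yields a purely combinatorial criterion for bounded remainder.
\end{abstract}

\title[Bounded remainder sets of abstract van der Corput sequences]{Bounded remainder sets of abstract van der Corput sequences: a short proof}
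\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
For a sequence $(x_n)_{n\ge0}$ in $[0,1)$ and an interval $I \subseteq [0,1)$ of length $\lambda(I)$, consider the \emph{discrepancy function}
\[
D(N,I) = \#\{0 \le n < N:\, x_n \in I\} - N\lambda(I).
\]
One speaks of a \emph{low discrepancy sequence} when $\sup_I |D(N,I)| = \mathcal{O}(\log N)$, and of a \emph{bounded remainder set}~$I$ when $\sup_N |D(N,I)| < \infty$.
The survey \cite{FKP15} covers the van der Corput sequence and many of its generalizations.

The $\beta$-adic van der Corput sequences go back to \cite{BG96,Nin98}.
For Pisot numbers with irreducible $\beta$-polynomial, their bounded remainder sets $[0,y)$ were determined in \cite{Ste06}.
In \cite{Ste09}, Steiner attached van der Corput sequences to the abstract numeration systems of \cite{LR01,LR02}.
For totally ordered Pisot automata, he proved that the discrepancy is low and, as his main result, characterized the bounded remainder sets $[0,y)$.

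The difficult half of this characterization is the necessity of the condition.
The only proof known to us is that of \cite{Ste09}.
There, $y$ is related to an eigenvalue of a dynamical system by \cite{Sha78}, hence lies in $\mathbb{Q}(\beta)$ by \cite{FMN96}, hence has an eventually periodic expansion by \cite{RS05}.
An explicit formula for the discrepancy function is then evaluated at integers adapted to the period, and the condition is extracted by an induction on words.

Our proof uses none of these steps.
We cut the sequence into blocks, each of which has one of finitely many types.
If $D(N,[0,y))$ is bounded, then every block of a sufficiently high level has discrepancy less than $1/2$ in absolute value.
The number of its points in $[0,y)$ is therefore determined by its type.
From this, both $y \in \mathbb{Q}(\beta)$ and Steiner's condition follow by linearity.
Nothing beyond linear algebra is quoted.

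The setting and the counting in Sections~\ref{ans} and~\ref{disc} follow \cite{LR02,Ste09}, and the decomposition into blocks is of the kind introduced in \cite{DT89}.
The key Lemma~\ref{lkey} is an elementary instance of the principle behind the Gottschalk--Hedlund theorem \cite{GH55}, that bounded ergodic sums are small at close returns.
For substitutions, related arguments can be found in \cite{Hos86,BCB19}.
Long runs of the least letter serve to separate digits already in \cite{Ste09}.

Section~\ref{ans} describes the sequences.
Their low discrepancy is Theorem~\ref{t1} in Section~\ref{disc}.
Theorem~\ref{t2} in Section~\ref{bounded} contains Steiner's characterization, together with the combinatorial criterion through which we prove it.
This criterion also provides an example that was sought in \cite{Ste09}.

\section{Definitions and first results} \label{ans}

Let $A$ be a finite totally ordered alphabet with least letter~$a_0$.
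Infinite words are ordered lexicographically, finite words first by length and then lexicographically (shortlex order).
We write $\varepsilon$ for the empty word, $\widetilde{w}$ for the mirror image of~$w$, and $a_0^\omega = a_0a_0\cdots$.
The symbol $\ind[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

Let $L \subseteq A^*$ be recognized by a complete deterministic automaton $\mathcal{A}_L$ with states $Q = \{0,1,\ldots,d\}$, transition function~$\tau$, initial state~$d$ and final states $1,\ldots,d$.
Thus, $L = \{w \in A^*:\, \tau(d,w) > 0\}$.

\begin{definition}[Totally ordered Pisot automaton]
The automaton $\mathcal{A}_L$ is \emph{totally ordered} if $q \mapsto \tau(q,a)$ is non-decreasing for each $a \in A$.
It is \emph{Pisot} if the matrix $M_L = (\#\{a \in A:\, \tau(q,a) = r\})_{q,r}$, indexed by the accessible positive states, has a simple eigenvalue $\beta > 1$ and its remaining eigenvalues lie in the open unit disk.
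\end{definition}

Throughout the paper, $\mathcal{A}_L$ is a totally ordered Pisot automaton with
\begin{equation} \label{estand}
\tau(0,a) = 0 \quad \mbox{for all}\ a \in A, \qquad \tau(q,a_0) > 0 \quad \mbox{for all}\ q > 0.
\end{equation}
These are the hypotheses of \cite[Theorem~1]{Ste09}.
Deleting inaccessible positive states affects neither them nor~$L$, so we take $M_L$ to be a $d \times d$ matrix.
By~(\ref{estand}), $L$~is closed under taking prefixes and under appending~$a_0$.
Constants in $\mathcal{O}$-terms depend only on~$\mathcal{A}_L$, unless a subscript indicates otherwise.

The \emph{type} of $v \in A^*$ is $t(v) = \#\{q \in Q:\, \tau(q,v) > 0\} \in Q$.
Since $\tau(q,v)$ is non-decreasing in~$q$, we have
\begin{equation} \label{etype}
\tau(q,v) > 0 \quad \Longleftrightarrow \quad q + t(v) > d.
\end{equation}
In particular, $v \in L$ if and only if $t(v) > 0$.
Moreover, $t(\varepsilon) = d$ and $t(av) = \widetilde{\tau}(t(v),a)$, where $\widetilde{\tau}(r,a) = \#\{q \in Q:\, \tau(q,a) + r > d\}$.
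Hence, $t(v)$ is the state denoted by $\widetilde{\tau}(d,\widetilde{v})$ in \cite{Ste09}.

For $q,r \in Q$ and $k \ge 0$, set
\[
L_{q,r}^k = \{p \in A^k:\, \tau(q,p) + r > d\}, \quad \mbox{so that}\quad L_{q,t(v)}^k = \{p \in A^k:\, \tau(q,pv) > 0\}.
\]
For $q > 0$, the cardinality of $L_{q,r}^k$ is the sum of the last $r$ entries in row $q$ of~$M_L^k$.
The Jordan normal form gives $M_L^k = \beta^k \Pi + \mathcal{O}(\rho^k)$ for some $\rho \in (0,1)$, where the columns of $\Pi$ are multiples of a right $\beta$-eigenvector $(\eta_q)_{1\le q\le d}$.
Therefore,
\begin{equation} \label{ecount}
\# L_{q,r}^k = \eta_q \theta_r \beta^k + \mathcal{O}(\rho^k) \qquad (q,r \in Q)
\end{equation}
with real numbers $\theta_r$ and $\eta_0 = \theta_0 = 0$.
For $q > 0$, the set $L_{q,d}^k$ contains $a_0^k$ for every~$k$, which forces $\eta_q \theta_d > 0$.
We normalize by $\eta_d = 1$; then $\theta_d, \eta_1, \ldots, \eta_d$ are positive.

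The \emph{digits} of a finite or infinite word $w = w_1 w_2 \cdots$ are
\[
\epsilon_j(w) = \sum_{a<w_j} \eta_{\tau(d,w_1\cdots w_{j-1}a)}.
\]
They are bounded, and $\epsilon_j(w)$ depends only on $w_1 \cdots w_j$.

\begin{lemma} \label{lrank}
For $w \in A^k$ and $v \in A^*$, let $R(w,v) = \#\{p \in A^k:\, p < w,\ pv \in L\}$.
Then,
\begin{equation} \label{erank}
R(w,v) = \sum_{j=1}^k \sum_{a<w_j} \# L_{\tau(d,w_1\cdots w_{j-1}a),t(v)}^{k-j} = \theta_{t(v)} \sum_{j=1}^k \epsilon_j(w) \beta^{k-j} + \mathcal{O}(1).
\end{equation}
\end{lemma}

\begin{proof}
Sort the words $p < w$ by the first position $j$ where they differ from $w$ and by their letter $a$ at this position.
Then apply (\ref{ecount}); the errors are summable since $\rho < 1$.
\end{proof}

In the abstract numeration system $S = (L,A,\le)$, a word $w \in L$ has the value $\val_S(w) = \#\{v \in L:\, v < w\}$.
Let $L_\omega$ be the set of infinite words which are limits of words in~$L$, i.e., all of whose prefixes lie in~$L$.
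The \emph{normalized value} $\langle u\rangle$ of $u \in L_\omega$ is defined by
\begin{equation} \label{evalue}
\frac{1}{\beta} + \frac{\beta-1}{\beta}\, \langle u\rangle = \lim_{w\to u,\, w\in L} \frac{\val_S(w)}{\#\{v \in L:\, |v| \le |w|\}}.
\end{equation}
For $w \in L$, the least word of $L_\omega$ starting with $w$ is $w a_0^\omega$, and one sets $\langle w\rangle = \langle w a_0^\omega\rangle$.

\begin{lemma} \label{lvalue}
The limit in (\ref{evalue}) exists, and $\langle u\rangle = \sum_{j\ge1} \epsilon_j(u) \beta^{-j}$.
The values $\langle u\rangle$, $u \in L_\omega$, fill $[0,1]$.
For $w \in L$ and $u \in L_\omega$, we have $\langle w\rangle < \langle u\rangle$ if and only if $w a_0^\omega < u$.
\end{lemma}

\begin{proof}
For $|w| = k$, (\ref{ecount}) shows that the numerator in (\ref{evalue}) is $\frac{\theta_d \beta^k}{\beta-1} + R(w,\varepsilon) + \mathcal{O}(1)$ and that the denominator is $\frac{\theta_d \beta^{k+1}}{\beta-1} + \mathcal{O}(1)$.
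Hence, (\ref{evalue}) amounts to
\[
\langle u\rangle = \lim_{w\to u,\, w \in L} \frac{R(w,\varepsilon)}{\theta_d \beta^{|w|}},
\]
and Lemma~\ref{lrank} gives the first assertion.

On $L \cap A^k$, the function $R(\cdot,\varepsilon)$ increases from $0$ to $\theta_d \beta^k + \mathcal{O}(1)$ in steps of one.
Thus, $u \mapsto \langle u\rangle$ is a non-decreasing map into $[0,1]$.
Given $y \in [0,1]$, choose $w^{(k)} \in L \cap A^k$ with $R(w^{(k)},\varepsilon)/(\theta_d \beta^k) \to y$.
A subsequence converges to some $u \in L_\omega$, and $\langle u\rangle = y$.

By monotonicity, $w a_0^\omega \ge u$ implies $\langle w\rangle \ge \langle u\rangle$.
If $w a_0^\omega < u$, then $p = w a_0^{k-|w|} < u_1 \cdots u_k$ for some $k \ge |w|$.
Counting the extensions of~$p$, we get $R(u_1 \cdots u_{k+n},\varepsilon) - R(p a_0^n,\varepsilon) \ge \# L_{\tau(d,p),d}^n$ for all~$n$, hence $\langle u\rangle - \langle w\rangle \ge \eta_{\tau(d,p)} \beta^{-k} > 0$.
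\end{proof}

\begin{definition}[Abstract van der Corput sequence]
Let $L'$ be the set of words $w \in L$ such that no smaller word of $L$ has the normalized value~$\langle w\rangle$.
List $L'$ in the shortlex order of the mirror images, starting with index~$0$.
Then, $x_n$ is the normalized value of the word with index~$n$.
\end{definition}

By Lemma~\ref{lvalue}, distinct elements of $L a_0^\omega$ have distinct values.
Thus, $L'$ is the set of words in $L$ not ending with~$a_0$, and $w \mapsto w a_0^\omega$ is a bijection from $L'$ to $L a_0^\omega$.
It turns the order of the list into the order $\prec$ which compares two words at the \emph{last} position where they differ.
Writing $L a_0^\omega = \{\xi_0 \prec \xi_1 \prec \cdots\}$, we have $x_n = \langle \xi_n\rangle$ and, for $u \in L_\omega$,
\begin{equation} \label{ehit}
x_n < \langle u\rangle \quad \Longleftrightarrow \quad \xi_n < u.
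\end{equation}

\section{Discrepancy function} \label{disc}

Fix $u = u_1 u_2 \cdots \in L_\omega$, and write $y = \langle u\rangle$, $D(N) = D(N,[0,y))$.
For $k \ge 1$, $v \in A^*$, let
\[
y_k = \sum_{j=k}^\infty \epsilon_j(u) \beta^{k-j-1}, \qquad \chi_k(v) = \ind\big[v a_0^\omega < u_k u_{k+1} \cdots\ \mbox{and}\ u_1 \cdots u_{k-1} v \in L\big].
\]
Then, $y_k = \mathcal{O}(1)$ and, for $k \ge 0$,
\begin{equation} \label{etail}
\sum_{j=1}^k \epsilon_j(u) \beta^{k-j} = \beta^k y - y_{k+1}.
\end{equation}

The \emph{blocks of level} $k \ge 0$ are the sets
\[
B_k(v) = \{n \ge 0:\, \xi_n \in A^k v a_0^\omega\} \qquad (v \in A^*).
\]
Since $\prec$ gives priority to the letters beyond position~$k$, the distinct non-empty blocks of level $k$ partition the non-negative integers into finite intervals, the first one being $B_k(\varepsilon)$.
The number of hits and the discrepancy of a block are
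\[
H_k(v) = \#\{n \in B_k(v):\, x_n < y\}, \qquad \Delta_k(v) = H_k(v) - y\, \# B_k(v).
\]

\begin{lemma} \label{lblock}
For all $k \ge 0$ and $v \in A^*$, we have $\Delta_k(v) = \mathcal{O}(1)$ and
\begin{equation} \label{eblock}
\# B_k(v) = \# L_{d,t(v)}^k, \qquad H_k(v) = R(u_1 \cdots u_k, v) + \chi_{k+1}(v).
\end{equation}
If $\xi_N = w_1 \cdots w_\ell a_0^\omega$, then
\begin{equation} \label{esum}
D(N) = \sum_{k=1}^\ell \sum_{b<w_k} \Delta_{k-1}(b w_{k+1} \cdots w_\ell).
\end{equation}
\end{lemma}

\begin{proof}
The elements of $B_k(v)$ correspond to the words $p \in A^k$ with $pv \in L$.
We have $p v a_0^\omega < u$ if and only if either $p < u_1 \cdots u_k$, or $p = u_1 \cdots u_k$ and $v a_0^\omega < u_{k+1} u_{k+2} \cdots$.
Together with (\ref{ehit}), this proves~(\ref{eblock}).
Now, (\ref{ecount}), (\ref{erank}) and (\ref{etail}) give
\[
\Delta_k(v) = \theta_{t(v)} (\beta^k y - y_{k+1}) - y\, \theta_{t(v)} \beta^k + \mathcal{O}(1) = \mathcal{O}(1).
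\]
For (\ref{esum}), sort the words $\xi_n \prec \xi_N$ by the last position $k$ where they differ from $\xi_N$ and by their letter $b$ at this position.
\end{proof}

\begin{theorem}[{\cite[Theorem~1]{Ste09}}] \label{t1}
If $\mathcal{A}_L$ is a totally ordered Pisot automaton satisfying~(\ref{estand}), then $(x_n)_{n\ge0}$ is a low discrepancy sequence.
\end{theorem}

\begin{proof}
Let $N \ge 2$, and take $\ell$ minimal in~(\ref{esum}).
Then, $N \ge \# B_{\ell-1}(\varepsilon) = \theta_d \beta^{\ell-1} + \mathcal{O}(1)$, hence $D(N) = \mathcal{O}(\ell) = \mathcal{O}(\log N)$ by Lemma~\ref{lblock}.
This bound does not depend on~$u$, so it holds for all $y \in [0,1]$ by Lemma~\ref{lvalue}.
Taking differences extends it to all intervals; their endpoints contribute at most~$2$ because the $x_n$ are distinct.
\end{proof}

\section{Bounded remainder sets} \label{bounded}

In this section, the characteristic polynomial of $M_L$ is irreducible, i.e., $\beta$ has degree~$d$.
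This is the standing assumption under which the linear forms $\zeta_r$ occurring in \cite[Theorem~2]{Ste09} are defined.

Since $\beta$ is simple and $\eta_d = 1$, all $\eta_q$ lie in $\mathbb{Q}(\beta)$.
Their rational span contains $1$ and is stable under multiplication by~$\beta$, so $\eta_1, \ldots, \eta_d$ is a basis of $\mathbb{Q}(\beta)$.
For $r \in Q$, let $\zeta_r:\, \mathbb{Q}(\beta) \to \mathbb{Q}$ be the $\mathbb{Q}$-linear form with
\[
\zeta_r(\eta_q) = \ind[q + r > d] \qquad (q \in Q).
\]
In \cite{Ste09}, $\zeta_r(z)$ is the trace of $\theta_r z$, where $\theta_r$ is chosen such that $\# L_{q,r}^k$ is the trace of $\eta_q \theta_r \beta^k$.
Taking $k = 0$ shows that the two definitions agree.

\begin{lemma} \label{lzeta}
For all $k \ge 0$, $q,r \in Q$, $z \in \mathbb{Q}(\beta)$ and $v \in A^*$, we have
\begin{gather}
\# L_{q,r}^k = \zeta_r(\beta^k \eta_q), \qquad \zeta_r(\beta^k z) = \theta_r \beta^k z + \mathcal{O}_z(\rho^k), \label{ezeta} \\
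H_k(v) = \zeta_{t(v)}(\beta^k y - y_{k+1}) + \chi_{k+1}(v). \label{eH}
\end{gather}
\end{lemma}

\begin{proof}
Applying $\zeta_r$ to the eigenvector equation $\beta^k \eta_q = \sum_{p\in A^k} \eta_{\tau(q,p)}$ gives the first formula.
The second one holds for $z = \eta_q$ by~(\ref{ecount}), hence for all $z$ by linearity.
The first formula, (\ref{erank}) and (\ref{etail}) give $R(u_1 \cdots u_k, v) = \zeta_{t(v)}(\beta^k y - y_{k+1})$, where the argument lies in $\mathbb{Q}(\beta)$ even if $y$ does not.
Thus, (\ref{eH}) follows from~(\ref{eblock}).
\end{proof}

The next lemma is the only place where the boundedness of $D(N)$ is used.

\begin{lemma} \label{lkey}
Assume that $\tau(q,a_0) > q$ for $0 < q < d$.
If $D(N)$ is bounded, then there exists $k \ge 0$ such that $|\Delta_k(v)| < 1/2$ for all $v \in A^*$.
\end{lemma}

\begin{proof}
We have $\tau(d,a_0) = d$, by monotonicity if $d \ge 2$ and by (\ref{estand}) if $d = 1$.
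Hence, $\tau(q,a_0^i) = d$ for all $q > 0$, $i \ge d-1$.

Choose $N_+, N_- \ge 0$ with
\[
D(N_+) > \sup_N D(N) - \tfrac14, \qquad D(N_-) < \inf_N D(N) + \tfrac14,
\]
and then $j$ such that $K = \# B_j(\varepsilon) \ge \max(N_+,N_-)$.
For $0 \le n < K$, we can write $\xi_n = p_n a_0^\omega$, where $p_n$ runs through $L \cap A^j$.
Finally, take $k \ge j + d - 1$ so large that each of the words $\xi_0, \ldots, \xi_{K-1}$ which is less than $u$ differs from $u$ within the first $k$ letters.

Let $B_k(v) = \{s, \ldots, s'-1\}$ be a non-empty block.
Then, $t(v) > 0$, i.e., $v \in L$.
Since $a_0^{k-j}$ leads from every positive state to~$d$, a word $p \in A^j$ satisfies $p a_0^{k-j} v \in L$ if and only if $p \in L$.
As $a_0$ is the least letter, these words come first in the block:
\[
\xi_{s+n} = p_n a_0^{k-j} v a_0^\omega \qquad (0 \le n < K).
\]
If $\xi_n < u$, then $\xi_{s+n} < u$ by the choice of~$k$.
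If $\xi_n \ge u$, then $\xi_{s+n} \ge \xi_n \ge u$.
By~(\ref{ehit}), we obtain
\[
D(s + N_\pm) = D(s) + D(N_\pm).
\]
The choice of $N_+$ now gives $D(s) < 1/4$, and that of $N_-$ gives $D(s) > -1/4$.
The same bounds hold for $D(s')$, because $s'$ is the first element of the next block of level~$k$.
Thus, $|\Delta_k(v)| = |D(s') - D(s)| < 1/2$.
For empty blocks, we have $\Delta_k(v) = 0$.
\end{proof}

The equivalence of (i) and (iii) below is \cite[Theorem~2]{Ste09}.

\begin{theorem} \label{t2}
Let $\mathcal{A}_L$ be a totally ordered Pisot automaton as above, with $\tau(q,a_0) > q$ for $0 < q < d$.
For $u \in L_\omega$ and $y = \langle u\rangle$, the following are equivalent.
\begin{itemize}
\item[(i)]
$D(N,[0,y))$ is bounded in~$N$.
\item[(ii)]
For some $m \ge 0$, the value $\chi_{m+1}(v)$ depends only on the type of $v \in A^*$.
\item[(iii)]
We have $y \in \mathbb{Q}(\beta)$ and, for some $m \ge 0$,
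\[
\zeta_{\widetilde{\tau}(d,\widetilde{v})}(y_k) = \chi_k(v) \quad \mbox{for all}\ v \in A^*,\ k > m.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Recall that $\widetilde{\tau}(d,\widetilde{v}) = t(v)$.
By~(\ref{eH}), $\chi_{m+1}(v)$ depends only on $t(v)$ if and only if $H_m(v)$ does.

(i) $\Rightarrow$ (ii).
Let $m$ be a level given by Lemma~\ref{lkey}.
Then, $H_m(v)$ is the integer nearest to $y\, \# L_{d,t(v)}^m$, so it depends only on~$t(v)$.

(ii) $\Rightarrow$ (iii).
Write $H_m(v) = h(t(v))$ with $h:\, Q \to \mathbb{Z}$.
Words of type $0$ give empty blocks, so we can take $h(0) = 0$.
With $c_q = h(d-q+1) - h(d-q)$, we get from (\ref{etype}) that
\[
H_m(v) = \sum_{q=1}^d c_q\, \ind[\tau(q,v) > 0] \qquad (v \in A^*).
\]
For $k \ge m$, the block $B_k(v)$ is the disjoint union of the blocks $B_m(pv)$, $p \in A^{k-m}$.
Hence, (\ref{ezeta}) gives
\begin{equation} \label{ez}
H_k(v) = \sum_{q=1}^d c_q\, \# L_{q,t(v)}^{k-m} = \zeta_{t(v)}(\beta^k z), \quad \mbox{where}\ z = \beta^{-m} \sum_{q=1}^d c_q \eta_q \in \mathbb{Q}(\beta).
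\end{equation}
In particular, $\Delta_k(\varepsilon) = \theta_d \beta^k (z - y) + \mathcal{O}_z(\rho^k)$.
This is bounded by Lemma~\ref{lblock}, thus $y = z \in \mathbb{Q}(\beta)$.
Comparing (\ref{ez}) with~(\ref{eH}), we obtain $\chi_{k+1}(v) = \zeta_{t(v)}(y_{k+1})$ for all $k \ge m$.

(iii) $\Rightarrow$ (i).
For $k \ge m$, (\ref{eH}) becomes $H_k(v) = \zeta_{t(v)}(\beta^k y)$.
By (\ref{eblock}) and~(\ref{ezeta}),
\[
\Delta_k(v) = \zeta_{t(v)}(\beta^k y) - y\, \zeta_{t(v)}(\beta^k) = \mathcal{O}_y(\rho^k),
\]
uniformly in~$v$.
Since $\rho < 1$ and $\Delta_k(v) = \mathcal{O}(1)$ for $k < m$, the sum (\ref{esum}) is bounded.
\end{proof}

\begin{remark}
The second condition in (\ref{estand}) is not repeated in the statement of \cite[Theorem~2]{Ste09}.
For $d \ge 2$, it follows from the other hypotheses.
For $d = 1$, it only says that $a_0 \in L$, which is used in \cite{Ste09} as well.
\end{remark}

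By \cite[Proposition~1]{Ste09}, the interval $[0,\langle u\rangle)$ has bounded remainder if a tail of the digit sequence of $u$ is zero, or equals the digit sequence of the greatest infinite path that starts in some positive state and avoids~$0$.
It was left open there whether a totally ordered Pisot automaton can have other bounded remainder sets $[0,\langle u\rangle)$; the example given is not Pisot.
We end with a Pisot automaton, modelled on that example, for which (ii) settles the question.

\begin{example}
Let $d = 3$, $A = \{a_0 < a_1 < a_2 < a_3\}$, and
\[
\begin{array}{r|cccc} \tau & a_0 & a_1 & a_2 & a_3 \\ \hline 0 & 0 & 0 & 0 & 0 \\ 1 & 3 & 0 & 1 & 0 \\ 2 & 3 & 0 & 2 & 1 \\ 3 & 3 & 2 & 3 & 1 \end{array}, \qquad
\begin{array}{r|cccc} \widetilde{\tau} & a_0 & a_1 & a_2 & a_3 \\ \hline 0 & 0 & 0 & 0 & 0 \\ 1 & 3 & 0 & 1 & 0 \\ 2 & 3 & 1 & 2 & 0 \\ 3 & 3 & 1 & 3 & 2 \end{array}, \qquad
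M_L = \begin{pmatrix} 1 & 0 & 1 \\ 1 & 1 & 1 \\ 1 & 1 & 2 \end{pmatrix}.
\]
The characteristic polynomial $x^3 - 4x^2 + 3x - 1$ is irreducible and has discriminant~$-31$.
Its roots are $\beta \approx 3.148$ and two non-real numbers of modulus $\beta^{-1/2}$, so Theorem~\ref{t2} applies.

Take $u = a_2^\omega$ and $v \in L$.
Deleting initial letters $a_2$ from $v$ changes neither $t(v)$ nor $\chi_1(v)$.
The remaining word is empty or starts with $a_0$, $a_1$ or~$a_3$.
Its type is then $3$, $3$, $1$ or~$2$ respectively, and $v a_0^\omega < u$ holds exactly in the first three cases.
Thus, $\chi_1(v) = \ind[t(v) \in \{1,3\}]$, and this is also true for $v \notin L$.
By~(ii), $[0,\langle u\rangle)$ is a bounded remainder set.

All digits of $u$ are equal to $\eta_3 + \eta_2 > 1$.
On the other hand, the greatest paths from the states $1,2,3$ are labelled $a_2^\omega$, $a_3 a_2^\omega$, $a_3 a_2^\omega$.
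They end in the loop at the state~$1$, so their digits are eventually $\eta_3 + \eta_0 = 1$.
Hence, $u$ does not satisfy the condition of \cite[Proposition~1]{Ste09}.
\end{example}

\end{document}
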